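# The sharp detection boundary for long-range dependence in time-varying linear models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study tests of short against long memory in regressions with time-varying coefficients, where covariates and errors may be nonlinear and non-stationary. Under geometric physical dependence, the tests of Bai and Wu detect a memory parameter of order $1/\log n$. We show that the true boundary is $\sqrt{\log n/n}$ and find its exact constant. It is attained by a variogram statistic with a standard normal null limit. We obtain the power function of this statistic uniformly over $0\le d\le1$, under weaker assumptions that admit structural breaks and a time-varying memory parameter. The lower bound applies even to tests that are only pointwise valid. The regularity that we require of the coefficients, finite $q$-variation for some $q<4$, cannot be relaxed to $q=4$.

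## 1 Introduction

Suppose that $(x_i,y_i)$, $1\le i\le n$, follow the regression
$$y_i=\beta_0(t_i)+x_i^\top\beta(t_i)+e_i,\qquad (1-\mathcal B)^de_i=u_i,\qquad t_i=i/n. \tag{1.1}$$
Here $\mathcal B$ is the lag operator, and $x_i\in\mathbb R^p$ and $u_i$ are non-stationary short-memory processes. The accuracy with which the coefficients can be estimated depends on $d$, so one wishes to test
$$H_0:d=0\qquad\text{against}\qquad H_A:d>0 .$$

Bai and Wu (2021) solved this problem with KPSS, R/S, V/S and K/S-type statistics built on local linear residuals. Their null limits are not pivotal and can degenerate, so critical values come from a bootstrap. Their main results (Theorems 4.1, 4.3, 4.4, 5.1 and 5.2) give asymptotic validity, consistency for fixed $d<1/2$, and exact local power of order $1/\log n$. This is also the order found by Shao and Wu (2007) for the stationary KPSS test. Bai and Wu (2023) studied the long-run covariance estimator used with these statistics.

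Faster rates are known in narrower models. For stationary Gaussian series, Giraitis, Robinson and Samarov (1997) found the minimax rates for estimating $d$ under finite spectral smoothness. Iouditsky, Moulines and Soulier (2001) obtained the rate $\sqrt{\log n/n}$ over an analytic class. Dette, Preuß and Sen (2017) averaged blockwise sieve Whittle estimators to obtain an asymptotically normal test for locally stationary linear processes. They require Gaussian innovations (or moments of all orders) and twice differentiable mean and coefficients, and they have no covariates. To our knowledge, the optimal rate for (1.1) has not been determined.

We show that the covariates, the nonlinearity and the non-stationarity cost nothing, even in the constant. Let the physical dependence measures decay like $\chi^k$, and put
$$\ell_n=\frac{\log n}{2\log(1/\chi)} .$$

First, we construct a test whose power is $\Phi(d\sqrt{n/\ell_n}-z_\alpha)+o(1)$, uniformly over the model class and over $0\le d\le 1$ (Theorem 4.1). It needs four moments, no bootstrap and no non-degeneracy condition on the covariate means. It also covers a time-varying $d(\cdot)$, a case that Bai and Wu left open.

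Second, we prove that no test has larger minimax power (Theorem 5.1 and Corollary 5.1). If $\chi$ is left unspecified, as in Bai and Wu, a sequence $d_n$ is detectable if and only if $d_n\sqrt{n/\log n}\to\infty$ (Corollary 5.2).

Several ingredients are borrowed. Harmonically weighted autocovariances come from the score tests of Robinson (1991) and Tanaka (1999). Discarding the low lags is due to Harris, McCabe and Leybourne (2008). Weighting by a local variance appears in Harris and Kew (2017), and block averaging in Dette et al. (2017). Hiding the first fractional coefficients in the short-memory component is the device behind the stationary lower bounds cited above. Our work is to make these ideas sharp in model (1.1), where least squares is itself biased under the alternative (Remark 3.1).

Section 2 fixes notation and Section 3 describes the model. Section 4 gives the test and its power, Section 5 the lower bounds, and Section 6 some open questions. Proofs are in Appendices A and B.

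## 2 Notation

Write $|\cdot|$ for the Euclidean, Frobenius or $\ell^2$ norm, and $\|X\|_r=(\mathbb E|X|^r)^{1/r}$. Let $\Phi$ be the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$ for $0<\alpha<1$. Put $\nabla_ka_i=a_i-a_{i-k}$. The $q$-variation of a function $f$ with values in a normed space is the supremum of $(\sum_l\|f(s_l)-f(s_{l-1})\|^q)^{1/q}$ over $s_0<s_1<\cdots$.

Let $(\varepsilon_i)_{i\in\mathbb Z}$ be i.i.d. random elements and $\mathcal F_i=(\dots,\varepsilon_{i-1},\varepsilon_i)$. Put $\mathcal P_l=\mathbb E(\cdot\mid\mathcal F_l)-\mathbb E(\cdot\mid\mathcal F_{l-1})$. For a function $X$ of the innovations, $X^{(l)}$ is obtained by replacing $\varepsilon_l$ with an independent copy. Following Wu (2005), set
$$\delta_4(L,k)=\sup_t\|L(t,\mathcal F_k)-L(t,\mathcal F_k)^{(0)}\|_4 .$$

Define $\psi_s(d)$ and $\pi_s(d)$ by
$$(1-z)^{-d}=\sum_{s\ge0}\psi_s(d)z^s,\qquad (1-z)^{1-d}=\sum_{s\ge0}\pi_s(d)z^s,$$
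and let both vanish for $s<0$. The letter $C$ denotes constants depending only on $p$ and the class parameters $\chi,\Lambda,q$ below. We write $a=\tilde O(b)$ if $|a|\le C(\log n)^Cb$.

## 3 Model assumptions

Let $u_i=H(t_i,\mathcal F_i)$ for $i\le n$ and $x_i=W(t_i,\mathcal F_i)$ for $1\le i\le n$. If $p=0$, all terms involving $x$ are omitted. Fix $\chi\in(0,1)$, $\Lambda\ge2$ and $q\ge2$.

**Assumption 3.1.**

- (A1) $\mathbb EH(t,\mathcal F_0)=0$. Each coordinate $L$ of $(H,W)$ satisfies $\sup_t\|L(t,\mathcal F_0)\|_4\le\Lambda$ and $\delta_4(L,k)\le\Lambda\chi^k$ for $k\ge0$.
- (A2) For $t\in(0,1]$, we have $\mathbb E[H(t,\mathcal F_0)W(t,\mathcal F_0)]=0$, $\operatorname{Cov}W(t,\mathcal F_0)\ge I_p/\Lambda$, and
$$\sigma^2(t):=\sum_{k\in\mathbb Z}\operatorname{Cov}(H(t,\mathcal F_0),H(t,\mathcal F_k))\ge1/\Lambda .$$
- (A3) $\sup_t|\beta(t)|\le\Lambda$. The $\mathcal L^2$-valued map $\theta(t)=(\beta_0(t),\beta(t),H(t,\mathcal F_0),W(t,\mathcal F_0))$ has $q$-variation at most $\Lambda$ on $(0,1]$.

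Condition (A3) allows jumps, as well as Hölder continuity of order $1/q$. We specify the errors through their increments, which is all that the test uses.

**Assumption 3.2.** The function $d:[0,1]\to[0,1]$ has total variation at most $\Lambda\bar d$, where $\bar d=\int_0^1d(t)\,dt$. Moreover,
$$\nabla_1e_i=\sum_{s\ge0}\pi_s(d(t_i))u_{i-s}+r_i\quad(2\le i\le n),\qquad \sum_i\|r_i\|_4\le\Lambda .$$

Let $\mathcal M=\mathcal M(\chi,\Lambda,q)$ be the class of models satisfying both assumptions. The null class $\mathcal M_0$ consists of those with $\bar d=0$, that is, $d\equiv0$.

**Example 3.1.** Every model satisfying Assumptions 3.1, 4.2 and 4.4 of Bai and Wu (2021) belongs to $\mathcal M(\chi,\Lambda,2)$ for some $\chi$ and $\Lambda$. There $d<1/2$ is constant, $e_i=\sum_s\psi_s(d)u_{i-s}$ and $r_i=0$. Their $\theta$ is Lipschitz, and their conditions (B1) and (B5) give the covariate conditions in (A2).

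**Example 3.2.** Any constant $d\in[1/2,1]$ is allowed, including a unit root. Type II fractional processes are obtained by taking $H(t,\cdot)=0$ for $t\le0$.

**Example 3.3.** Let $e_i=\sum_s\psi_s(d(t_i))u_{i-s}$, where $d(\cdot)\ge0$ has bounded variation, $\bar d>0$ and $\sup d<1/2$. Then
$$r_i=\sum_s\{\psi_s(d(t_i))-\psi_s(d(t_{i-1}))\}u_{i-1-s}.$$
The map $d\mapsto\psi(d)\in\ell^2$ is Lipschitz on compact subsets of $[0,1/2)$. By Lemma A.1(ii), Assumption 3.2 therefore holds for large $\Lambda$, simultaneously for all multiples $c\,d(\cdot)$ with $0\le c\le1$.

**Remark 3.1.** Contemporaneous exogeneity does not give $\mathbb E x_ie_i=0$ under $H_A$. If $u_i=\varepsilon_i$ are standard normal and $x_i=\varepsilon_{i-1}$, then $\mathbb E(u_i\mid x_i)=0$ but $\mathbb Ex_ie_i=d$. The partial sums of $x_ie_i$ then drift linearly, so the centred Gaussian approximation in Theorem 4.2(i) of the arXiv version of Bai and Wu (2021) needs a stronger exogeneity condition. We do not use that approximation, and our proof accounts for the bias.

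## 4 Main results

### 4.1 The test

Choose an integer $m$, and put
$$K=m^2,\qquad J=\lfloor n^{1/5}\rfloor,\qquad N=\lfloor (n-2K)/J\rfloor,\qquad v=\sum_{k=m}^Kk^{-2}\sim 1/m .$$
For $1\le j\le J$, let $I_j=\{2K+(j-1)N+1,\dots,2K+jN\}$. For scalar or vector sequences $a,a'$ and $0\le k\le 2K$, define
$$V_{j,k}(a,a')=\frac1{2N}\sum_{i\in I_j}\nabla_ka_i(\nabla_ka_i')^\top,\qquad G_{j,k}=\frac1K\sum_{l=K+1}^{2K}V_{j,l}-V_{j,k},$$
$$Q_j=\sum_{k=m}^K\frac{G_{j,k}}k,\qquad S_j=\sum_{|k|<m}G_{j,|k|}.$$
We write $Q_j(a)$ for $Q_j(a,a)$, and similarly for the other forms.

**Algorithm 4.1.**

1. For each $j$, compute $\hat b_j=G_{j,0}(x,x)^{-1}G_{j,0}(x,y)$, with $\hat b_j=0$ if the matrix is singular. Put $\hat Z^j_i=y_i-\hat b_j^\top x_i$.
2. Compute
$$\hat d_j=\frac{Q_j(\hat Z^j)}{v\max\{S_j(\hat Z^j),1/m\}},\qquad T_n=\frac{\sqrt{nv}}J\sum_{j=1}^J\hat d_j .$$
3. Reject $H_0$ if $T_n>z_\alpha$.

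The quantity $G_{j,k}$ estimates the local autocovariance at lag $k$ without estimating the intercept. For small $d$ and large $k$, this autocovariance is close to $d\sigma^2/k$. Thus $Q_j$ estimates $d\sigma^2v$, while $S_j$ estimates $\sigma^2$.

### 4.2 Asymptotic theory

**Theorem 4.1.** *Let $2\le q<4$ and $\ell_n+\sqrt{\ell_n}\le m\le(\log n)^2$. For every $\alpha\in(0,1)$,*
$$\sup_{P\in\mathcal M}\Big|P(T_n>z_\alpha)-\Phi\big(\bar d\sqrt{n/m}-z_\alpha\big)\Big|\longrightarrow0 .$$

Under the null hypothesis, $T_n$ is therefore asymptotically standard normal, uniformly over $\mathcal M_0$. The power tends to one uniformly over all alternatives with $\bar d\sqrt{n/m}\to\infty$. These include the fixed alternatives and the local alternatives $c/\log n$ of Bai and Wu, and also $d=n^{-\kappa}$ for every $\kappa<1/2$.

The choice $m=\lceil\ell_n+\sqrt{\ell_n}\rceil$ gives the power $\Phi(\bar d\sqrt{n/\ell_n}-z_\alpha)+o(1)$. Any admissible $m$ with $m/\log n\to\infty$ gives a test that is valid for all $\chi$, $\Lambda$ and $q<4$.

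## 5 The detection boundary

The lower bounds already hold in a Gaussian submodel. Let $\mathcal A$ be the Banach space of real sequences $a=(a_k)_{k\ge0}$ with $a_k\chi^{-k}\to0$, under the norm $\|a\|_\chi=\sup_k|a_k|\chi^{-k}$.

For $0\le d<1/2$, let $P_{a,d}$ be the following model. The coefficients $\beta_0$ and $\beta$ vanish, $e_i=\sum_s\psi_s(d)u_{i-s}$, and $u_i=\sum_ka_k\epsilon_{i-k}$ with $\epsilon_i$ i.i.d. $N(0,1)$. The covariates have i.i.d. $N(1,1)$ entries and are independent of $u$. This model belongs to $\mathcal M$ when $a$ lies in the open set
$$\mathcal U=\Big\{a\in\mathcal A:\ 12^{1/4}\|a\|_\chi<\Lambda,\ \ 3^{1/4}|a|<\Lambda,\ \ \big(\textstyle\sum_ka_k\big)^2>1/\Lambda\Big\}.$$
The set $\mathcal U$ contains the white noise filter $a^\circ=(1,0,0,\dots)$.

**Theorem 5.1.** *Let $0<d_n<1/2$ and $\limsup d_n\sqrt{n/\ell_n}\le c<\infty$. Let $\phi_n$ be any sequence of tests.*

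*(i) Suppose that $\limsup_n\sup_{a\in\mathcal U}\mathbb E_{a,0}\phi_n\le\alpha$. Then $\limsup_n\mathbb E_{a,d_n}\phi_n\le\Phi(c-z_\alpha)$ for every finitely supported $a\in\mathcal U$.*

*(ii) Suppose only that $\limsup_n\mathbb E_{a,0}\phi_n\le\alpha$ for each fixed $a\in\mathcal U$. Then $\liminf_n\mathbb E_{a,d_n}\phi_n\le\Phi(c-z_\alpha)$ for all $a\in\mathcal U$ outside a meagre set.*

*Both statements remain true when $n$ is restricted to a subsequence.*

Theorems 4.1 and 5.1(i) immediately give the minimax power.

**Corollary 5.1.** *Let $q<4$, $d_n>0$ and $d_n\sqrt{n/\ell_n}\to c\in[0,\infty)$. Every sequence of tests with $\limsup_n\sup_{\mathcal M_0}\mathbb E\phi_n\le\alpha$ satisfies*
$$\limsup_n\ \inf_{P\in\mathcal M:\ \bar d\ge d_n}\mathbb E_P\phi_n\le\Phi(c-z_\alpha).$$
*Algorithm 4.1 with $m=\lceil\ell_n+\sqrt{\ell_n}\rceil$ attains this bound.*

Next consider the framework of Bai and Wu, where $\chi$ is unspecified and limits are taken for each fixed $(\beta_0,\beta,H,W)$. Call a sequence $d_n\in(0,1/2)$ *detectable* if some test has asymptotic level at most $\alpha$, and power tending to one against $d=d_n$, for every such quadruple satisfying their assumptions.

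**Corollary 5.2.** *A sequence $d_n$ is detectable if and only if $d_n\sqrt{n/\log n}\to\infty$.*

*Proof.* Let $c_n=d_n\sqrt{n/\log n}$. If $c_n\to\infty$, apply Theorem 4.1 with $m=\lfloor\min(c_n,\log n)\log n\rfloor$. This choice is eventually admissible for every $\chi$, and $d_n\sqrt{n/m}\ge\sqrt{c_n}$.

Otherwise $c_n\le c'$ along a subsequence. The models $P_{a,d}$ satisfy the assumptions of Bai and Wu. By Theorem 5.1(ii) and Baire's theorem, one of them has lower limiting power at most $\Phi(c'\sqrt{2\log(1/\chi)}-z_\alpha)<1$. ∎

Letting $\chi\uparrow1$ in this proof shows that the worst-case power at the boundary is only $\alpha$. The arbitrarily small loss incurred by not knowing $\chi$ is thus unavoidable.

Finally, the range of $q$ in Theorem 4.1 is exact.

**Proposition 5.1.** *Let $q=4$ and $0<d_n=o(n^{-1/2}\log n)$. If $\limsup_n\sup_{\mathcal M_0}\mathbb E\phi_n\le\alpha$, then $\limsup_n\mathbb E_{a^\circ,d_n}\phi_n\le\alpha$.*

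The same threshold, Hölder smoothness $1/4$, occurs in variance estimation with an unknown mean (Wang, Brown, Cai and Levine, 2008). Our proof uses a random mean function, as theirs does.

## 6 Conclusion and future work

Under geometric physical dependence, the detection boundary in model (1.1) is $\{\log n/(2n\log(1/\chi))\}^{1/2}$, and one pivotal test attains it.

Our results are asymptotic. We have not studied finite-sample performance, and the values of $J$, $K$ and the floor $1/m$ were chosen for convenience of proof. Optimality is in the minimax sense, so better tests may exist for a particular non-Gaussian model. We have not treated polynomially decaying dependence or null hypotheses $d=d_0\ne0$.

## Appendix A. Proof of Theorem 4.1

Throughout, $n$ is large, and all error terms are uniform over $\mathcal M$ and over blocks. Note that $m$ and $K$ are $\tilde O(1)$, and that $\sup d\le(1+\Lambda)\bar d$. Put
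$$\omega=n^{-1/40},\qquad \epsilon_n=n^{-0.29}.$$
We can write $Q_j=-\sum_kw_kV_{j,k}$, where
$$w_k=1/k\quad(m\le k\le K),\qquad w_k=-K^{-1}\sum_{l=m}^Kl^{-1}\quad(K<k\le2K),$$
and $w_k=0$ otherwise. Direct calculation gives
$$\sum_kw_k=0,\qquad |w|^2=v(1+o(1)),\qquad \sum_k(w_{k+1}-w_k)^2=O(m^{-2}). \tag{A.1}$$

For $s\ge1$, we have $\psi_s(d)=(d/s)\prod_{l=1}^{s-1}(1+d/l)$ and $\pi_s=\psi_s-\psi_{s-1}=-(1-d)\psi_{s-1}/s$. Let $\rho_s(d)=\pi_s(d)-\pi_s(0)$, so that $\rho_0=0$. For $d\in[0,1]$ and $s\ge1$, it follows that
$$0\le\psi_s\le\min(d,\ e^dds^{d-1}),\qquad |\pi_{s+1}|\le Cds^{d-2},\qquad |\rho_s|\le d/s. \tag{A.2}$$
Also $|\pi(d)-\pi(d')|\le C|d-d'|$. This follows from Parseval's identity, because $(1-z)^{1-d}\log(1-z)$ is bounded in $L^2$ of the unit circle.

### A.1 Moment bounds

For a function $X$ of $\mathcal F_i$, define
$$[X]_i=\|X\|_4+\sup_{s\ge0}(s+1)\|X-X^{(i-s)}\|_4 .$$
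If $X$ is a function of $\mathcal F_{i-k}$, then $[X]_i\le(k+1)[X]_{i-k}$.

**Lemma A.1.**

*(i) For coordinates $L,L'$ of $(H,W)$, $|\operatorname{Cov}(L(t,\mathcal F_i),L'(t',\mathcal F_{i'}))|\le C\chi^{|i-i'|}$.*

*(ii) Let $X=\sum_{s\ge0}a_su_{i-s}$. Then $\|X\|_4\le C|a|$ and $[X]_i\le C\sup_s(s+1)|a_s|$. The same holds with $H(t,\mathcal F_{i-s})$ in place of $u_{i-s}$.*

*(iii) If $X_i,Y_i$ are functions of $\mathcal F_i$ and $c_i=[X_i]_i[Y_i]_i$, then*
$$\Big\|\sum_{i=1}^n(X_iY_i-\mathbb EX_iY_i)\Big\|_2\le C|c|\log n .$$

*Proof.* We use the standard bound $\|\mathcal P_lX\|_r\le\|X-X^{(l)}\|_r$ (Wu, 2005). Part (i) follows by expanding both variables in the orthogonal projections $\mathcal P_l$.

For (ii), Burkholder's inequality gives $\|\sum_sa_s\mathcal P_{i-s-l}u_{i-s}\|_4\le C|a|\chi^l$, and we sum over $l\ge0$. In addition, $\|X-X^{(i-s)}\|_4\le\Lambda\sum_{l\le s}|a_l|\chi^{s-l}$.

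For (iii), Hölder's inequality gives $\|\mathcal P_l(X_iY_i)\|_2\le2c_i/(i-l+1)$ for $l\le i$. The squared norm is therefore at most
$$4\sum_{l\le n}\Big(\sum_{i\ge l\vee1}\frac{c_i}{i-l+1}\Big)^2 .$$
By Young's inequality, the terms with $l>-n$ contribute at most $C|c|^2\log^2n$. The others contribute at most $C(\sum_ic_i)^2/n\le C|c|^2$. ∎

### A.2 Linearization

Suppose first that $r_i\equiv0$. Put $\beta_i=\beta(t_i)$, $\nu_i=\mathbb Ex_i$, $\tilde x_i=x_i-\nu_i$ and $\mu_i=\beta_0(t_i)+\nu_i^\top\beta_i$. Let
$$\xi_i=\sum_s\rho_s(d(t_i))u_{i-s},\qquad \eta_i=\sum_{l=2}^i\xi_l .$$
Up to a term that does not depend on $i$,
$$y_i-b^\top x_i=(\mu_i-b^\top\nu_i)+\{u_i+(\beta_i-b)^\top\tilde x_i\}+\eta_i . \tag{A.3}$$
By (A.2) and Lemma A.1(ii), for $k\le2K$,
$$[\nabla_k\eta_i]_i=\tilde O(\bar d),\qquad [\nabla_ky_i]_i+[\nabla_kx_i]_i=\tilde O(1).$$

Let $\mathbf V_j$ be the array of all $V_{j,k}(a,a')$ with $k\le2K$, where $a,a'$ range over $y$ and the coordinates of $x$. Then $|\mathbb E\mathbf V_j|=\tilde O(1)$. Lemma A.1(iii) gives
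$$\sum_j\|\mathbf V_j-\mathbb E\mathbf V_j\|_2^2=\tilde O(J/N)=\tilde O(n^{-3/5}).$$
Hence the event $\Omega_n=\{\max_j|\mathbf V_j-\mathbb E\mathbf V_j|\le\epsilon_n\}$ has probability tending to one.

By (A2) and Lemma A.1(i), $\mathbb EG_{j,0}(x,x)\ge I_p/(2\Lambda)$. Consequently $\hat b_j$ and $\hat d_j$ are $\tilde O(1)$-Lipschitz functions of $\mathbf V_j$ on the ball of radius $2\epsilon_n$ about $\mathbb E\mathbf V_j$.

Restoring the $r_i$ changes each $\mathbf V_j$ by $\tilde O(1/N)$ in $\mathcal L^2$, by Hölder's inequality. With probability tending to one, all these changes are at most $n^{-0.6}$, so $T_n$ changes by $o_P(1)$. We therefore assume $r_i\equiv0$ from now on.

Define
$$b_j=\{\mathbb EG_{j,0}(x,x)\}^{-1}\mathbb EG_{j,0}(x,y),\qquad Z^j=y-b_j^\top x,\qquad s_j=\max\{\mathbb ES_j(Z^j),1/m\}.$$
The quantities $b_j$, $s_j$ and $1/s_j$ are deterministic and $\tilde O(1)$. On $\Omega_n$, we have $\hat b_j=b_j+\tilde O(\epsilon_n)$ and $\max\{S_j(\hat Z^j),1/m\}=s_j+\tilde O(\epsilon_n)$. Moreover, $Q_j(Z^j)$ and $Q_j(x,Z^j)$ are within $\tilde O(\epsilon_n)$ of their means. Expanding the quadratic form $Q_j(\hat Z^j)$ gives, on $\Omega_n$,
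$$\hat d_j=\frac{Q_j(Z^j)}{vs_j}+\tilde O\Big(\epsilon_n\big\{|\mathbb EQ_j(Z^j)|+|\mathbb EQ_j(x,Z^j)|+\epsilon_n\big\}\Big). \tag{A.4}$$

### A.3 The stationary variogram

For $k\in\mathbb Z$, let
$$F_d(k)=\frac1{2\pi}\int_{-\pi}^\pi(1-\cos k\lambda)|1-e^{\mathrm i\lambda}|^{-2d}d\lambda,\qquad g_d(k)=F_d(k+1)-F_d(k).$$
Then $g_d(-k-1)=-g_d(k)$. For $0<d<1/2$, we have $F_d(k)=\gamma_d(0)-\gamma_d(k)$, where
$$\gamma_d(k)=\frac{\Gamma(1-2d)\Gamma(k+d)}{\Gamma(d)\Gamma(1-d)\Gamma(k+1-d)}\qquad(k\ge0) \tag{A.5}$$
is the FARIMA$(0,d,0)$ autocovariance (Hosking, 1981). Subtraction and analytic continuation in $d$ give, for $d\in[0,1]$ and $k\ge0$,
$$g_d(k)=\frac{\Gamma(3-2d)}{2\Gamma(1+d)\Gamma(2-d)}\cdot\frac{d\,\Gamma(k+d)}{\Gamma(k+2-d)} . \tag{A.6}$$
In particular, $g_d(0)=O(1)$ and $g_d(k+1)/g_d(k)=(k+d)/(k+2-d)$. Also $g_d(k)\asymp dk^{2d-2}$, uniformly in $k\ge1$ and $d\in(0,1]$.

**Lemma A.2.** *Fix $t\in(0,1]$ and $d\in[0,1]$. Let $u_i^\circ=H(t,\mathcal F_i)$, $x_i^\circ=W(t,\mathcal F_i)-\mathbb EW(t,\mathcal F_i)$ and $\nabla_1e_i^\circ=\sum_s\pi_s(d)u^\circ_{i-s}$.*

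*(i) $\mathbb E[\nabla_ke_i^\circ\,\nabla_kx_i^\circ]=O(d+\chi^k)$.*

*(ii) Let $|c|\le Cd+o(1)$ and $\mathcal V(k)=\frac12\mathbb E\{\nabla_k(e^\circ+c^\top x^\circ)_i\}^2$. Uniformly for $k\ge m$,*
$$\mathcal V(k+1)-\mathcal V(k)=\sigma^2(t)g_d(k)(1+o(1))+O(\chi^m).$$

*Proof.* Let $a(h)=\mathbb E[x_0^\circ u^\circ_{-h}]$. Then $a(0)=0$ and $|a(h)|\le C\chi^{|h|}$. Since $\nabla_ke_i^\circ=\sum_s(\psi_s-\psi_{s-k})u^\circ_{i-s}$,
$$\mathbb E[\nabla_ke_i^\circ\,\nabla_kx_i^\circ]=\sum_{h\in\mathbb Z}a(h)(2\psi_h-\psi_{h-k}-\psi_{h+k}). \tag{A.7}$$
The coefficient $\psi_0=1$ occurs only at $h=0,\pm k$, and all the others are at most $d$. This proves (i).

For (ii), let $\gamma$ be the autocovariance of $u^\circ$. By the spectral representation, the variogram of $e^\circ$ is $\sum_h\gamma(h)\{F_d(k+h)-F_d(h)\}$. Its increment is $\sum_h\gamma(h)g_d(k+h)$, which we split into three parts.

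- The terms with $|h|\le\sqrt k$ sum to $\sigma^2(t)g_d(k)(1+o(1))$, since $g_d(k+h)=g_d(k)(1+O(k^{-1/2}))$ there.
- The terms with $k+h\in\{0,-1\}$ are $O(\chi^k)$.
- The remaining terms sum to $O(d\chi^{\sqrt k})=o(g_d(k))$.

The variogram of $c^\top x^\circ$ has increment $O(\chi^k)$. By (A.7) and (A.2), the cross term has increment
$$\sum_hc^\top a(h)(\pi_{h-k}-\pi_{h+k+1})=O(\chi^k+|c|\,dk^{d-2}).$$
Finally, $|c|\,dk^{d-2}\le C|c|k^{-d}g_d(k)$, and $|c|k^{-d}\le C/\log k+o(1)\to0$. ∎

### A.4 The means

Call block $j$ *good* if $j\ge2$ and, on the time interval spanned by $I_{j-1}\cup I_j$, the oscillation of $\theta$ is at most $\omega$ and that of $d(\cdot)$ is at most $\omega\bar d$. These intervals are disjoint for $j$ of equal parity. Hence at most $C\omega^{-4}=Cn^{1/10}$ blocks are bad, which is a fraction $O(\omega)$ of all blocks.

Let $\tau_j=\max I_j/n$, $d_j=d(\tau_j)$ and $\sigma_j^2=\sigma^2(\tau_j)$. Comparing the Riemann sum with the integral gives
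$$J^{-1}\sum_{j\text{ good}}d_j=\bar d\,(1+O(\omega)). \tag{A.8}$$

Define
$$\kappa_j=\chi^m+N^{-1}+\sum_{k\le2K}\{V_{j,k}(\mu,\mu)+\operatorname{tr}V_{j,k}(\nu,\nu)\}.$$
By (A3) and Hölder's inequality, $\sum_i(|\nabla_1\mu_i|^2+|\nabla_1\nu_i|^2)\le Cn^{1-2/q}$. Also $\chi^m\le n^{-1/2}\chi^{\sqrt{\ell_n}}$. Since $q<4$, it follows that
$$(\log n)^{A}J^{-1}\sum_j\kappa_j=o(n^{-1/2})\qquad\text{for every fixed }A. \tag{A.9}$$
Lastly, put
$$D(d)=\sum_{k=m}^K\frac1{kK}\sum_{l=K+1}^{2K}\sum_{s=k}^{l-1}g_d(s).$$

**Lemma A.3.**

*(i) For every block, $|\mathbb EQ_j(Z^j)|+|\mathbb EQ_j(x,Z^j)|=\tilde O(\bar d+\kappa_j)$.*

*(ii) For good blocks, $\mathbb EQ_j(Z^j)=\sigma_j^2D(d_j)(1+o(1))+\tilde O(\omega\bar d+\kappa_j)$.*

*(iii) If $\bar d\le n^{-1/4}$, then $|b_j-\beta(\tau_j)|+|s_j-\sigma_j^2|=\tilde O(\omega)$ for good blocks.*

*Proof.* Let $X,X'$ be centred sequences with $\operatorname{Cov}(X_i,X'_{i'})=\tilde O(\chi^{|i-i'|})$. Shifting the summation index gives
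$$\mathbb EV_{j,k}(X,X')=N^{-1}\sum_{i\in I_j}\mathbb EX_iX_i'+\tilde O(N^{-1}+\chi^k).$$
Since $\sum_kw_k=0$, we obtain
$$\mathbb EQ_j(X,X')=\tilde O(N^{-1}+\chi^m). \tag{A.10}$$
This applies to the coordinates of $\tilde x$ and to $U_i=u_i+(\beta_i-b_j)^\top\tilde x_i$. In (A.3), the deterministic terms contribute $\tilde O(\kappa_j)$, and the terms involving $\eta$ contribute $\tilde O(\bar d)$. This proves (i), and also shows that
$$\mathbb EQ_j(Z^j)=2\mathbb EQ_j(U,\eta)+\mathbb EQ_j(\eta)+\tilde O(\kappa_j). \tag{A.11}$$

Now let $j$ be good, and take $u^\circ,x^\circ,e^\circ$ from Lemma A.2 with $t=\tau_j$ and $d=d_j$. Let $\xi_i^\circ=\sum_s\rho_s(d_j)u^\circ_{i-s}$ and $\eta^\circ=e^\circ-u^\circ$, so that $\nabla_1\eta^\circ=\xi^\circ$. On $I_{j-1}\cup I_j$, we have $\|u_i-u_i^\circ\|_2+\|\tilde x_i-x_i^\circ\|_2\le C\omega$. For $\min I_j-2K\le i\le\max I_j$, write
$$\xi_i-\xi_i^\circ=\sum_s\{\pi_s(d(t_i))-\pi_s(d_j)\}u_{i-s}+\sum_s\rho_s(d_j)(u_{i-s}-u^\circ_{i-s}).$$
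By Lemma A.1(ii), the first sum is $O(\omega\bar d)$ in $\mathcal L^2$. In the second sum, the terms with $s\le N/2$ contribute $O(\omega\bar d\log n)$. The other terms contribute $O(\bar dN^{-1/2})$, again by Lemma A.1(ii). Thus
$$\|\nabla_k(\eta-\eta^\circ)_i\|_2=\tilde O(\omega\bar d)\qquad(i\in I_j,\ k\le2K). \tag{A.12}$$

Put $c=\beta(\tau_j)-b_j$. By the definition of $b_j$,
$$c=-\{\mathbb EG_{j,0}(x,x)\}^{-1}\mathbb EG_{j,0}(x,\,y-\beta(\tau_j)^\top x).$$
The increments of $x$ and of $y-\beta(\tau_j)^\top x$ are within $\tilde O(\omega)$ of those of $x^\circ$ and $e^\circ$ in $\mathcal L^2$. Lemma A.2(i) therefore gives
$$|c|\le Cd_j+\tilde O(\omega). \tag{A.13}$$

In (A.11), replace $U$ by $U^\circ=u^\circ+c^\top x^\circ$ and $\eta$ by $\eta^\circ$. By (A.12), the error is $\tilde O(\omega\bar d)$. Adding $\mathbb EQ_j(U^\circ)$, which is $\tilde O(\kappa_j)$ by (A.10), we find
$$\mathbb EQ_j(Z^j)=\mathbb EQ_j(e^\circ+c^\top x^\circ)+\tilde O(\omega\bar d+\kappa_j).$$
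Part (ii) now follows from (A.13) and Lemma A.2(ii), because all terms in $D(d_j)$ are nonnegative.

If $\bar d\le n^{-1/4}$, then $c=\tilde O(\omega)$ by (A.13). Hence $\|\nabla_k(Z^j-u^\circ)_i\|_2=\tilde O(\omega)$ on $I_j$. Since $\mathbb ES_j(u^\circ)=\sigma_j^2+\tilde O(\chi^m)$ and $\sigma_j^2\ge1/\Lambda$, part (iii) follows. ∎

### A.5 The central limit theorem

**Lemma A.4.** *Along any sequence of models with $\bar d\le n^{-1/4}$,*
$$Y_n:=\frac{\sqrt{nv}}J\sum_j\frac{Q_j(Z^j)-\mathbb EQ_j(Z^j)}{vs_j}\Rightarrow N(0,1).$$

*Proof.* Let $M=\lfloor m/4\rfloor$ and $\tilde u_i=\mathbb E(u_i\mid\varepsilon_{i-M},\dots,\varepsilon_i)$. By (A1), $\|u_i-\tilde u_i\|_4\le C\chi^M$. Replacing $\varepsilon_{i-s}$ changes $u_i-\tilde u_i$ by at most $C\min(\chi^M,\chi^s)$ in $\mathcal L^4$. Thus $[u_i-\tilde u_i]_i=\tilde O(\chi^M)=\tilde O(\omega)$.

By (A.3) and Lemma A.3(iii), $[\nabla_k(Z^j-\tilde u)_i]_i=\tilde O(\omega)$ on good blocks. On every block, $[\nabla_kZ^j_i]_i=\tilde O(1)$. We now drop the bad blocks from $Y_n$, and on the good blocks replace $Z^j$ by $\tilde u$ and $s_j$ by $\sigma_j^2$. By Lemma A.1(iii), applied separately for each $k$, this changes $Y_n$ by $\tilde O(\omega^{1/2})$ in $\mathcal L^2$.

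Put $X_i=\sum_kw_k\tilde u_i\tilde u_{i-k}$, which has mean zero. Since $\sum_kw_k=0$,
$$Q_j(\tilde u)=\frac1N\sum_{i\in I_j}X_i-\frac1{2N}\sum_kw_k\sum_{i\in I_j}(\tilde u_{i-k}^2-\tilde u_i^2).$$
The last term telescopes and is $\tilde O(1/N)$ in $\mathcal L^2$. Hence
$$Y_n=\frac{1+o(1)}{\sqrt{nv}}\sum_{j\text{ good}}\sum_{i\in I_j}\frac{X_i}{\sigma_j^2}+o_P(1). \tag{A.14}$$

For $k,l\ge m$, we claim that
$$\mathbb E[\tilde u_i\tilde u_{i-k}\tilde u_{i'}\tilde u_{i'-l}]=\mathbb E[\tilde u_i\tilde u_{i'}]\,\mathbb E[\tilde u_{i-k}\tilde u_{i'-l}].$$
Indeed, suppose that $i\ge i'$. If $i-i'>M$, then $\tilde u_i$ is independent of the other three factors, and both sides vanish. Otherwise $(\tilde u_i,\tilde u_{i'})$ is independent of $(\tilde u_{i-k},\tilde u_{i'-l})$. In particular, $\mathbb EX_iX_{i'}=0$ when $|i-i'|>M$.

Let $\gamma^{(j)}$ be the autocovariance of $H(\tau_j,\mathcal F_i)$. Suppose that $i$ lies in a good block $I_j$, at distance more than $M$ from its ends. Then
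$$\sum_{i'}\mathbb EX_iX_{i'}=\sum_{h,h'\in\mathbb Z}\gamma^{(j)}(h)\gamma^{(j)}(h')\sum_kw_kw_{k+h'-h}+\tilde O(\omega).$$
By (A.1),
$$\sum_kw_kw_{k+a}=|w|^2-\tfrac12\sum_k(w_{k+a}-w_k)^2=|w|^2+O(a^2m^{-2}).$$
Therefore $\sum_{i'}\mathbb EX_iX_{i'}=\sigma_j^4v(1+o(1))$. Indices near the ends of blocks contribute $\tilde O(J)$ in total. The double sum in (A.14) thus has variance $nv(1+o(1))$.

Theorem 2.6 of Chen and Shao (2004) states the following. If $\zeta_i$ are centred and $L$-dependent, and their sum has variance one, then its Kolmogorov distance from $N(0,1)$ is at most $75(10L+1)^2\sum_i\mathbb E|\zeta_i|^3$. Our $X_i$ are $(2K+M)$-dependent. Since $\tilde u_i$ and $\tilde u_{i-k}$ are independent, $\|X_i\|_4=\tilde O(1)$. The bound is therefore $\tilde O(n^{-1/2})$. ∎

### A.6 Completion of the proof

It suffices to consider an arbitrary sequence of models and, after passing to a subsequence, one of the two cases below. Put
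$$\Delta_n=\frac1J\sum_j\frac{\mathbb EQ_j(Z^j)}{vs_j}.$$

*Case 1: $\bar d>n^{-1/4}$.* By (A.6), $D(d)\ge g_d(m)/m\ge d/(Cm^3)$. Lemma A.3(i)–(ii), (A.8) and (A.9) give
$$\Delta_n\ge\bar d\,(\log n)^{-C}-\tilde O(\omega\bar d)-o(n^{-1/2}).$$
By (A.4), $T_n=\sqrt{nv}\{\Delta_n+\tilde O(\epsilon_n)\}$ on $\Omega_n$. Since $\epsilon_n\le n^{-0.04}\bar d$, we have $T_n\to\infty$ in probability. Also $\Phi(\bar d\sqrt{n/m}-z_\alpha)\to1$, as required.

*Case 2: $\bar d\le n^{-1/4}$.* By (A.6), $g_{d_j}(s)=(1+o(1))\,d_j/\{s(s+1)\}$ uniformly for $1\le s\le2K$. Hence
$$D(d_j)=(1+o(1))\,d_j\{v-O(K^{-1}\log m)\}=(1+o(1))\,d_jv .$$
Lemma A.3, (A.8) and (A.9) yield $\Delta_n=\bar d(1+o(1))+o(n^{-1/2})$.

By Lemma A.3(i) and (A.9), the average over $j$ of the remainders in (A.4) is $\tilde O(\epsilon_nn^{-1/4})=o(n^{-1/2})$. Therefore
$$T_n=(1+o(1))\,\bar d\sqrt{n/m}+Y_n+o_P(1).$$
The conclusion follows from Lemma A.4, since $\Phi(a(1+o(1))-z_\alpha)-\Phi(a-z_\alpha)\to0$ uniformly in $a\ge0$. ∎

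## Appendix B. Proofs of the lower bounds

Write $d=d_n$. By (A.5), for $d\le1/4$,
$$\gamma_d(0)=1+O(d),\qquad 0\le\gamma_d(k)\le Cdk^{2d-1}\quad(k\ge1). \tag{B.1}$$

**Lemma B.1.** *Let $d_n$ be as in Theorem 5.1, and let $a\in\mathcal A$ be finitely supported. There are $a^{(n)}\to a$ in $\mathcal A$ such that, for every $\alpha'\in(0,1)$ and all tests $\phi_n$,*
$$\limsup_n\mathbb E_{a^{(n)},0}\phi_n\le\alpha'\quad\Longrightarrow\quad\limsup_n\mathbb E_{a,d_n}\phi_n\le\Phi(c-z_{\alpha'}).$$

*Proof.* Let $M=\lfloor\ell_n-\sqrt{\ell_n}\rfloor$. Split $(1-z)^{-d}=\Psi(z)+R(z)$, where $\Psi(z)=\sum_{k\le M}\psi_kz^k$. Let $a^{(n)}$ be the coefficient sequence of $a(z)\Psi(z)$. By (A.2),
$$\|a^{(n)}-a\|_\chi\le\|a\|_\chi\sum_{k=1}^M\psi_k\chi^{-k}=O(d\chi^{-M})=O\big(\sqrt{\ell_n}\,\chi^{\sqrt{\ell_n}}\big)\to0 .$$

The covariates are ancillary. Under both laws, the responses arise by applying the filter $a(\mathcal B)$ to $n'=n+\deg a$ consecutive values of a stationary Gaussian series. Its spectral density with respect to $d\lambda/2\pi$ is $f_0=|\Psi|^2$ under the null and $f_1=|\Psi+R|^2$ under the alternative. It therefore suffices to bound the power of tests of $N(0,\Sigma_0)$ against $N(0,\Sigma_1)$, where $\Sigma_0,\Sigma_1$ are the corresponding $n'\times n'$ Toeplitz matrices.

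With norms taken on the unit circle, (A.2) gives
$$\|\Psi-1\|_\infty\le Md\to0,\qquad \|R\|_2^2\le(1+o(1))\,d^2/\ell_n .$$
The Hausdorff–Young inequality gives $\|R\|_4^2\le(\sum_{k>M}\psi_k^{4/3})^{3/2}=O(d^2)$. Now
$$f_1-f_0=2\operatorname{Re}R+2\operatorname{Re}\{(\bar\Psi-1)R\}+|R|^2,$$
and $\|2\operatorname{Re}R\|_2^2=2\|R\|_2^2$. Hence
$$|\Sigma_1-\Sigma_0|^2\le n'\|f_1-f_0\|_2^2\le2c^2+o(1).$$
In operator norm, $\Sigma_0-I\to0$ because $\|f_0-1\|_\infty\to0$. Also $\Sigma_1-I\to0$, because its absolute row sums are $O(dn^{2d}\log n)$ by (B.1).

Let $\lambda_i$ be the eigenvalues of $\Sigma_0^{-1/2}(\Sigma_1-\Sigma_0)\Sigma_0^{-1/2}$. We have shown that $\max_i|\lambda_i|\to0$ and $\frac12\sum_i\lambda_i^2\le c^2+o(1)$. Pass to any subsequence along which $\frac12\sum_i\lambda_i^2\to\tau^2$, where $0\le\tau\le c$.

With $\zeta_i$ i.i.d. $N(0,1)$, the log-likelihood ratio is distributed as
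$$\frac12\sum_i\Big\{\frac{\lambda_i\zeta_i^2}{1+\lambda_i}-\log(1+\lambda_i)\Big\}\qquad\text{and}\qquad\frac12\sum_i\{\lambda_i\zeta_i^2-\log(1+\lambda_i)\}$$
under the null and the alternative, respectively. These converge to $N(-\tau^2/2,\tau^2)$ and $N(\tau^2/2,\tau^2)$. By the Neyman–Pearson lemma, the limiting power is at most $\Phi(\tau-z_{\alpha'})\le\Phi(c-z_{\alpha'})$. ∎

**Proof of Theorem 5.1.** Part (i) follows from Lemma B.1, since $\mathcal U$ is open.

For (ii), take a rational $\delta\in(0,1-\alpha)$ and an integer $n_0$. Let $\mathcal C_{\delta,n_0}$ be the set of $a\in\mathcal U$ such that
$$\mathbb E_{a,0}\phi_n\le\alpha+\delta\quad\text{and}\quad\mathbb E_{a,d_n}\phi_n\ge\Phi(c-z_{\alpha+\delta})+\delta\qquad\text{for all }n\ge n_0 .$$
Every $a$ that violates the conclusion of (ii) belongs to one of these countably many sets.

For fixed $n$, the Gaussian covariance matrices are positive definite and continuous in $a$. The laws are therefore continuous in total variation, and each $\mathcal C_{\delta,n_0}$ is closed in $\mathcal U$.

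Suppose that one of these sets had nonempty interior. The interior would contain a finitely supported $a$, and hence $a^{(n)}$ for all large $n$. This contradicts Lemma B.1 with $\alpha'=\alpha+\delta$. So each set is nowhere dense, which proves (ii). The same arguments apply along any subsequence. ∎

**Proof of Proposition 5.1.** Let $M=\lfloor\ell_n/3\rfloor$, and define an even sequence by
$$\gamma^*(k)=\begin{cases}\gamma_d(M)+(M-k)g_d(M-1),&0\le k\le M,\\ \gamma_d(k),&k\ge M.\end{cases}$$
Since $g_d$ is nonincreasing on $k\ge0$, the sequence $\gamma^*$ is convex there and decreases to zero. By Pólya's criterion, it is the autocovariance of a centred stationary Gaussian sequence $(\zeta_i)$. By (A.6) and (B.1), $\gamma^*(0)=O(d/M)$.

The difference $\gamma^\dagger=\gamma_d-\gamma^*$ vanishes for $|k|\ge M$. It satisfies $\gamma^\dagger(0)=1+O(d)$ and $0\le\gamma^\dagger(k)\le Cd$ for $k\ge1$. It is therefore the autocovariance of
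$$u_i=s\,\epsilon_{i,0}+\sum_{k=1}^{M-1}\sqrt{\gamma^\dagger(k)}\,(\epsilon_{i,k}+\epsilon_{i-k,k}),\qquad s^2=\gamma^\dagger(0)-2\sum_{k\ge1}\gamma^\dagger(k)\to1 .$$
Here the $\epsilon_{i,k}$ are i.i.d. $N(0,1)$ and independent of $\zeta$, and we regard $(\epsilon_{i,k})_{k\ge0}$ as part of $\varepsilon_i$. Since $\sqrt d=o(\chi^M)$ and $12^{1/4}<2$, this process satisfies (A1) and (A2) for large $n$.

Under $P_{a^\circ,d}$, the responses have the same law as $(\zeta_i+u_i)$. Set $\beta_0(t)=\zeta_{\lceil nt\rceil}$ for $t\in(0,1]$. Its $4$-variation is at most $2(\sum_{i\le n}\zeta_i^4)^{1/4}$, and
$$\mathbb E\sum_{i\le n}\zeta_i^4=3n\gamma^*(0)^2=O(nd^2/M^2)\to0 .$$
Thus, with probability tending to one, the model conditional on $\zeta$ belongs to $\mathcal M_0$. Averaging over $\zeta$ gives $\mathbb E_{a^\circ,d}\phi_n\le\sup_{\mathcal M_0}\mathbb E\phi_n+o(1)$. ∎
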